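\documentclass[twocolumn,pra,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ld}{\mathcal{L}^{\diamondsuit}}
\newcommand{\re}{\mathrm{Re}}

\begin{document}

\title{Optomechanics assisted with an atom:\\
Dissipative preparation of arbitrary states with optimal cooperativity scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one multilevel atom in a lossy optomechanical cavity can prepare any finite superposition of mechanical Fock states, using constant drives and only the linearized radiation-pressure coupling. The atom blocks a cavity mode in selected internal states and thereby makes an entangled state dark. Measuring the atom in the steady state yields the target without postselection, with an error $O(1/\C)$ in the cooperativity $\C$. We prove that this scaling is optimal, even among time-dependent protocols with feedback on the atom and the cavity. Without any measurement, the oscillator is held in the target with an error $O(1/\sqrt{\C})$. For $(\ket0+\ket1)/\sqrt2$, a qubit with one blocking transition suffices, and the error after its measurement is at most $8/\C$. The bounds follow from operator inequalities on the untruncated Fock space and extend to several oscillators.
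\end{abstract}

\maketitle

\section{Introduction}

Light can cool clamped and levitated mechanical oscillators to their ground state~\cite{aspelmeyer14,delic20}. The linearized interaction that achieves this preserves Gaussian states, so a negative Wigner function calls for a further ingredient. It is particularly attractive to find such states in the steady state of an engineered reservoir~\cite{poyatos96}, since no initialization is then needed.

Pflanzer, Romero-Isart, and Cirac proposed to let a qubit and an oscillator decay through the same two cavity modes~\cite{pflanzer13}. By measuring the qubit and postselecting, they obtain states of zero and one phonon. For $(\ket0+\ket1)/\sqrt2$ they report a fidelity of $0.83$ at cooperativity $\C=100$, with parameters for which the dark state passes the postselection with probability $0.11$. Other steady-state proposals need no postselection. They rely on an anharmonic oscillator~\cite{rips12}, the single-photon nonlinearity~\cite{borkje14}, a quadratic optomechanical coupling~\cite{brunelli18}, or number-resolved spectra~\cite{holland15,li24,liu26}, and each addresses a particular family of states. More general superpositions are accessible with pulsed Jaynes-Cummings interactions~\cite{law96,hofheinz09,kaewkongtham26}. When a detuned lossy cavity mediates these interactions, the competition between photon loss and local noise gives an error of order $\C^{-1/2}$~\cite{sorensen03}.

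Here we keep the oscillator harmonic, its coupling linear, and all drives constant, and we make fuller use of the atom. We obtain four results for the fidelity $\F$.
(i) If one qubit state blocks one cavity mode, $(\ket0+\ket1)/\sqrt2$ is prepared with $1-\F\le8/\C$ and every measurement outcome is kept. This guarantees $\F\ge0.92$ at $\C=100$.
(ii) With a multilevel atom, every finite superposition of Fock states is prepared with $1-\F=O(1/\C)$, again without postselection.
(iii) If the atom is not measured at all, any state with at most $M$ phonons is stabilized with $1-\F\le\mathrm{poly}(M)/\sqrt\C$.
(iv) No deterministic protocol acting through the lossy cavity improves on the scaling $1/\C$.
To our knowledge, (ii) is the first protocol that attains this scaling for general non-Gaussian mechanical states, and (iii) is the first that stabilizes all of them with constant linear optomechanical couplings.

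We build on several earlier ideas. Entangled dark states of jump operators that are sums of local terms were constructed in Refs.~\cite{parkins06,stannigel12}, and in general form in Refs.~\cite{pocklington24,mamaev24}. The suppression of cavity decay by a strongly coupled atomic transition underlies the $1/\C$ scaling found for a two-atom singlet in Ref.~\cite{kastoryano11}. Our measurement is a form of remote state preparation~\cite{lo00}. The new steps are to use the blockade to match a finite atom to an infinite ladder, and to control the resulting steady state in the presence of noise.

Section~\ref{sec:setup} defines the model. Section~\ref{sec:diss} derives results (i)--(iii), and Sec.~\ref{sec:limit} proves the limit (iv). Section~\ref{sec:many} treats several oscillators, and Sec.~\ref{sec:conc} closes with open questions.

\section{The setup}\label{sec:setup}

A mechanical mode $b$, with $\hat n=b^\dagger b$, couples to a cavity mode $a_1$ driven on the red sideband and to a mode $a_2$ driven on the blue sideband. The atom has long-lived levels $\ket k$ and short-lived levels $\ket{x_{jk}}$. All couplings are resonant, and in the rotating frame ($\hbar=1$)
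\be
H=\sum_{j=1,2}a_j^\dagger\Big(g_jJ_j+\sum_kh_{jk}\ket k\bra{x_{jk}}\Big)+\mathrm{H.c.},
\label{eq:ham}
\ee
with
\be
J_1=b-S,\qquad J_2=b^\dagger-T .
\ee
The matrices $S$ and $T$ describe Raman transitions between long-lived levels, with entries set by laser amplitudes. For a qubit and $h_{jk}=0$ this is the dissipative setup of Ref.~\cite{pflanzer13}.

Let $\D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The cavity modes decay through $2\kappa\D[a_j]$, and their output is not observed. Each level $\ket{x_{jk}}$ decays at a rate $\gamma_x$ to a long-lived level $\ket r$. The oscillator suffers localization noise, which in the rotating-wave approximation reads $\gamma_{\rm m}(\D[b]+\D[b^\dagger])$. Jump operators $R_i$ describe the noise on the long-lived levels.

We define $\Gamma_j=2g_j^2/\kappa$ and $c_{jk}=2h_{jk}^2/(\kappa\gamma_x)$, and use units with $\Gamma_1=1$. A single cooperativity $\C\ge1$ limits all components. With $\epsilon=1/(2\C)$,
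\be
\begin{gathered}
\gamma_{\rm m}=\epsilon,\qquad c_{jk}\le2\C,\\
\sum_iR_i^\dagger R_i\le\epsilon\,(S^\dagger S+T^\dagger T+1).
\end{gathered}
\label{eq:coop}
\ee
The first condition is the definition $\C=g_1^2/(\kappa\gamma_{\rm m})$ of Ref.~\cite{pflanzer13}. The second imposes the same limit on the optical transitions. The third allows spontaneous scattering in proportion to the Raman rates, with arbitrary branching ratios. It includes the qubit decay $\epsilon\D[\sigma^-]$ for $S=\sigma^-$.

We assume that the couplings $g_jJ_j$ are weak compared with $\kappa$ and $\gamma_x$, and eliminate the photons and short-lived levels adiabatically~\cite{reiter12}. A slow state $\ket\Phi$ drives a one-photon amplitude $\alpha_{jk}$ and an excited-state amplitude $e_{jk}$,
\be
\begin{split}
\dot\alpha_{jk}&=-\kappa\alpha_{jk}-ih_{jk}e_{jk}-ig_j\bra kJ_j\ket\Phi,\\
\dot e_{jk}&=-\tfrac12\gamma_xe_{jk}-ih_{jk}\alpha_{jk}.
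\end{split}
\ee
The stationary solution is $\alpha_{jk}=-ig_j\bra kJ_j\ket\Phi/[\kappa(1+c_{jk})]$ and $e_{jk}=-2ih_{jk}\alpha_{jk}/\gamma_x$. The decay of these amplitudes gives the Liouvillian
\be
\begin{split}
\mathcal L={}&\sum_j\Gamma_j\Big(\D[\Theta_jJ_j]
+\sum_k\frac{c_{jk}\,\D[\ket r\bra kJ_j]}{(1+c_{jk})^2}\Big)\\
&+\epsilon\D[b]+\epsilon\D[b^\dagger]+\sum_i\D[R_i],
\end{split}
\label{eq:L}
\ee
where $\Theta_j=\sum_k\proj k/(1+c_{jk})$. The total jump rate of channel $j$ is $\Gamma_jJ_j^\dagger\Theta_jJ_j$. We call a level \emph{transparent} if $c_{jk}=0$, \emph{absorbing} if $c_{jk}=1$, and \emph{blocking} if $c_{jk}=2\C$. A blocking level reduces the rate by the factor
\be
\delta=1/(1+2\C)\le\epsilon .
\ee
No further approximation to Eq.~\eqref{eq:L} is made below.

\section{Dissipative dynamics}\label{sec:diss}

In Ref.~\cite{pflanzer13}, the state $\zeta\ket{g,1}+\ket{e,0}$ is dark for the jump operator $b-\zeta\sigma^-$. The second jump operator, $\sigma^+-\zeta b^\dagger$, maps it to $-\sqrt2\zeta^2\ket{g,2}$. High fidelity therefore needs small $\zeta$, which makes the useful measurement outcome rare. More levels alone do not remove the leak: $b^\dagger$ has no eigenvector, so $b^\dagger-T$ has no dark state for any finite matrix $T$. However, the leak can be confined to a single atomic level, and we close it by making this level blocking.

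We first explain how we bound steady states (Sec.~\ref{sec:method}). We then treat a qubit (Sec.~\ref{sec:qubit}) and a multilevel atom (Secs.~\ref{sec:multi} and \ref{sec:gap}), and finally extract the mechanical target (Secs.~\ref{sec:det} and \ref{sec:unc}).

\subsection{Bounds on steady states}\label{sec:method}

Let $\Ld[V]=\sum_L(L^\dagger VL-\frac12\{L^\dagger L,V\})$, where $L$ runs over all jump operators. We use the Lyapunov method~\cite{fagnola01} and look for operators $V,Y\ge0$ and a number $y$ with
\be
\Ld[V]\le-Y+y .
\label{eq:drift}
\ee
Integration bounds the average over the interval $[0,t]$,
\be
\overline{\langle Y\rangle}\le y+\langle V\rangle_0/t .
\label{eq:avg}
\ee

Our operators $V$ grow linearly with $\hat n$. The jump operators are at most linear in $b$ and $b^\dagger$, so finite moments of $\hat n$ stay finite, and Eq.~\eqref{eq:avg} holds for initial states with finite $\langle\hat n^2\rangle$. These states are dense, and the evolution contracts the trace norm. Any bounded observable below $Y$ thus has a long-time average of at most $y$ for \emph{every} initial state, and an expectation value of at most $y$ in \emph{every} steady state.

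If $-\Ld[V]$ grows linearly with $\hat n$, the time-averaged states have bounded energy. They then have a limit point in trace norm, which is stationary, so a steady state exists.

\subsection{Steady state with a qubit}\label{sec:qubit}

Take two long-lived levels $g$ and $e$, with projectors $\Pi_g$ and $\Pi_e$, and set $S=\sigma^-$, $T=\sigma^+$, and $\Gamma_2=1/2$. Level $g$ blocks mode 2 through a cycling transition ($r=g$), and all other $c_{jk}$ vanish. The atomic noise is $\epsilon\D[\sigma^-]+\frac\epsilon2\D[\sigma^+]$. For $\C\to\infty$ the dark state is
\be
\ket\Psi=(\ket{g,1}+\ket{e,0})/\sqrt2,\qquad P=\proj\Psi .
\ee

We measure the qubit in the basis $(\ket g\pm e^{i\phi}\ket e)/\sqrt2$, choosing $\phi=0$ or $\pi/2$ at random. In $\ket\Psi$, each outcome leaves the oscillator in $(\ket0+\ket1)/\sqrt2$ up to a known phase-space rotation. Free evolution undoes this rotation within one mechanical period. The fidelity averaged over all outcomes is $\F=\langle\hat F\rangle$, with
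\be
\hat F=P+\tfrac12\proj{g,0}+\tfrac12\proj{e,1}.
\ee
We claim that every steady state obeys
\be
1-\F\le8/\C .
\label{eq:qubit}
\ee

To show this, let $\hat m=\hat n+\Pi_e$ and $V=\hat m+3-4P\ge0$. We verify
\be
\Ld[V]\le-(1-\hat F)+16\epsilon .
\label{eq:qdrift}
\ee
Each jump changes $\hat m$ by one, so both sides are block diagonal in $\hat m$, and
\be
\Ld[\hat m]=-J_1^\dagger J_1+\tfrac12J_2^\dagger\Pi_eJ_2
+\tfrac12\Pi_g[\delta(\hat n+1)+3\epsilon].
\ee
On $\ket{g,0}$ this is at most $\frac12+2\epsilon$. In the basis $\ket{g,m},\ket{e,m-1}$ with $m\ge1$,
\be
\Ld[\hat m]\le-\frac12
\begin{pmatrix}2m-1-\epsilon(m+4)&-\sqrt m\\-\sqrt m&m\end{pmatrix}.
\label{eq:block}
\ee
This grows linearly with $m$, so a steady state exists.

Next we bound $\Ld[P]$. Channel 1 gives $J_1^\dagger\ket\Psi=\ket{g,2}$. The two jumps of channel 2 contribute $\frac14(1-\delta)\proj{g,0}$ to $\sum_LL^\dagger PL$, and the jump $\sqrt\epsilon\,b^\dagger$ contributes $\frac\epsilon2\proj{g,0}$. Dropping the other positive terms,
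\be
\Ld[P]\ge\proj{g,2}+\tfrac14\proj{g,0}-\tfrac12\{\Lambda,P\},
\ee
where $\Lambda=\mathrm{diag}(\delta+\frac72\epsilon,2\epsilon)$ acts in the block $m=1$.

For $m=0$ we obtain $\Ld[V]\le-\frac12+2\epsilon$, as required. For $m=1$, the $\epsilon$-independent part of Eq.~\eqref{eq:block} equals $-(1-\hat F)$. The remainder $\frac52\epsilon\Pi_g+2\{\Lambda,P\}$ has nonnegative entries bounded by those of
\be
\frac\epsilon2\begin{pmatrix}23&13\\13&8\end{pmatrix},
\ee
whose largest eigenvalue is $(31+\sqrt{901})\epsilon/4<16\epsilon$. For $m=2$ and $m\ge3$, the operator $-\Ld[V]-(1-\hat F)+\frac72\epsilon$ is bounded below by
\be
\frac12\begin{pmatrix}9&-\sqrt2\\-\sqrt2&1\end{pmatrix}
\quad\text{and}\quad
\frac12\begin{pmatrix}3&-\sqrt m\\-\sqrt m&m-2\end{pmatrix},
\ee
respectively. Both are positive semidefinite, which proves Eqs.~\eqref{eq:qdrift} and \eqref{eq:qubit}.

At $\C=100$ we thus have $\F\ge0.92$ with no run discarded, compared with the postselected $0.83$ of Ref.~\cite{pflanzer13}. Replacing $\C$ by $2\C/3$, to allow for extra recoil heating from the second drive, still gives $\F\ge0.88$.

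\subsection{Steady state with a multilevel atom}\label{sec:multi}

Now take working levels $k=0,\dots,M$ with $M\ge1$, and a separate reset level $r$. We write $\Pi_{\rm w}$, $\Pi_<$, $\Pi_M$, and $\Pi_r$ for the projectors on all working levels, on $k<M$, on $M$, and on $r$. Let $s=\sum_{k=1}^M\sqrt k\,\ket{k-1}\bra k$. For an invertible matrix $W$ on the working levels with $W\ket M\propto\ket M$, we define
\be
\begin{gathered}
\ket\Psi\propto W\ket{\Psi_0},\qquad\ket{\Psi_0}=\sum_{k=0}^M\ket{k,k},\\
S=Ws^\dagger W^{-1}+\beta\Pi_r,\qquad T=\Pi_<WsW^{-1},
\end{gathered}
\label{eq:design}
\ee
with $\ket\Psi$ normalized, $P=\proj\Psi$, and $\beta$ a complex number. The conjugation by $W$ follows Refs.~\cite{pocklington24,mamaev24}. Since $(b-s^\dagger)\ket{\Psi_0}=0$ and $(b^\dagger-s)\ket{\Psi_0}\propto\ket{M,M+1}$, we have $J_1\ket\Psi=\Pi_<J_2\ket\Psi=0$. Hence $\ket\Psi$ is annihilated by
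\be
A=J_1^\dagger\Pi_{\rm w}J_1+J_2^\dagger\Pi_<J_2 .
\ee

We set $\Gamma_2=1$. For mode 1, the working levels are absorbing and $r$ is transparent. For mode 2, the levels $k<M$ are absorbing, while $M$ and $r$ are blocking. We also add optical pumping $\nu\D[\ket o\bra r]$ to Eq.~\eqref{eq:L}, where $o$ is a working level with
\be
p=|\langle o,\beta|\Psi\rangle|^2>0
\ee
and $\ket\beta$ is a coherent state. The mechanism is as follows. Any deviation from $\ket\Psi$ radiates, and the absorption of this light sends the atom to $r$. There, mode 1 cools the oscillator toward $\ket\beta$. The pump then returns the system to a state that overlaps with $\ket\Psi$.

Suppose that, for some $0<\lambda\le1$, every vector $\Phi$ in the range of $\Pi_{\rm w}$ satisfies the gap condition
\be
\min_z\big\|\sqrt{\hat n+1}\,(\Phi-z\Psi)\big\|^2\le\bra\Phi A\ket\Phi/\lambda .
\label{eq:gap}
\ee
We claim that $\nu$ can then be chosen such that
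\be
1-\overline{\langle P\rangle}\le\frac K\lambda
\Big(\frac1\C+\frac{1+\langle\hat n\rangle_0}t\Big).
\label{eq:main}
\ee
In particular, $1-\langle P\rangle\le K/(\lambda\C)$ in every steady state. In this subsection, $K$ denotes constants that may change from line to line. They are bounded by fixed polynomials in $1/p$, $|\beta|$, and $\bra\Psi\hat n^3\ket\Psi$, with no other dependence on $M$, $W$, $\lambda$, or $\C$.

The proof has five steps. We write $\re\,O=(O+O^\dagger)/2$ and repeatedly use
\be
\pm2\,\re(O_1^\dagger O_2)\le O_1^\dagger O_1+O_2^\dagger O_2 .
\label{eq:cs}
\ee

\emph{Size of the noise.} Define
\be
\begin{gathered}
\tilde b=b-\beta,\qquad E=\tilde b^\dagger\tilde b,\qquad Q=\Pi_{\rm w}-P,\\
G=A/\lambda+\Pi_r(E+1).
\end{gathered}
\ee
The operators $E+1$ and $\hat n+1$ bound each other up to a factor $K$. Since $Q\Phi=(1-P)(\Phi-z\Psi)$, Eq.~\eqref{eq:gap} gives
\be
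Q(E+1)Q\le KA/\lambda .
\label{eq:QEQ}
\ee
It follows that $1-P\le KG$ and $E\le K(1+G)$. The total jump rate is
\be
\sum_LL^\dagger L=\tfrac12A+\Pi_r(E+\nu)+Z,
\label{eq:rate}
\ee
where
\be
Z=\delta(\Pi_M+\Pi_r)bb^\dagger+\epsilon(2\hat n+1)+\sum_iR_i^\dagger R_i
\ee
collects the imperfections. From $\Pi_{\rm w}S=\Pi_{\rm w}(b-J_1)$ and $T=\Pi_<(b^\dagger-J_2)$ we get $S^\dagger S+T^\dagger T\le2A+4\hat n+2+|\beta|^2$. Therefore, however large $S$ and $T$ are,
\be
Z\le K\epsilon(1+E+A)\le K\epsilon(1+G).
\label{eq:Z}
\ee
The commutation relations also give
\be
J_1E\ket\Psi=\tilde b\ket\Psi,\qquad
\Pi_<J_2E\ket\Psi=-\Pi_<\tilde b^\dagger\ket\Psi .
\label{eq:JE}
\ee
By the first inequality in Eq.~\eqref{eq:Z}, both $\bra\Psi Z\ket\Psi$ and $\bra\Psi EZE\ket\Psi$ are then at most $K\epsilon$. Below, $O_1\lesssim O_2$ stands for $O_1\le O_2+K\epsilon(1+G)$.

\emph{Population of the working levels.} The cavity jumps and the mechanical noise commute with $\Pi_{\rm w}$. Absorption transfers population to $r$ at a rate of at least $A/4$. By Eq.~\eqref{eq:cs}, the $R_i$ contribute at most $\frac32Z+\frac12\Pi_{\rm w}Z\Pi_{\rm w}$. Since $G$ commutes with $\Pi_{\rm w}$,
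\be
\Ld[\Pi_{\rm w}]\lesssim-\tfrac14A+\nu\Pi_r .
\label{eq:d1}
\ee

\emph{Population of the dark state.} Let $\ket\chi=\langle o|\Psi\rangle$, which is a vector of the oscillator. We keep only the pump in $\sum_LL^\dagger PL$ and use Eq.~\eqref{eq:rate} to find
\be
-\Ld[P]\le-\nu\Pi_r\proj\chi+\tfrac12(Z+PZP).
\ee
The difference of two rank-one projectors with squared overlap $p'$ has norm $\sqrt{1-p'}\le1-p'/2$. We apply this to $\ket\beta$ and $\ket\chi/\|\chi\|$, for which $p'=p/\|\chi\|^2$. With $\proj\beta\ge1-E$ and $\|\chi\|\le1$, it yields $\proj\chi\ge p/2-E$. Thus
\be
\Ld[1-P]\lesssim-\nu\Pi_r(p/2-E).
\label{eq:d2}
\ee

\emph{Energy outside the dark state.} Consider $(1-P)E(1-P)=E+B$, where $B=PEP-PE-EP$ has $\|B\|\le K$. Channel $j$ contributes $\re(J_j^\dagger\Theta_j[E,J_j])$ to $\Ld[E]$, and the mechanical noise contributes $\epsilon$. Hence $\Ld[E]\lesssim X-\Pi_rE$, with
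\be
X=\tfrac12\,\re\big(J_2^\dagger\Pi_<\tilde b^\dagger-J_1^\dagger\Pi_{\rm w}\tilde b\big).
\ee
For the bounded part,
\be
\Ld[B]=\sum_LL^\dagger BL-\tfrac14\{A,B\}-\tfrac12\{Z,B\}.
\ee
Since $B\le K\Pi_{\rm w}$, the first term is at most $K(A+\nu\Pi_r+Z)$. The last term is at most $\frac12(Z+BZB)\lesssim0$, by the bounds that follow Eq.~\eqref{eq:JE}.

For the middle term, Eq.~\eqref{eq:JE} shows that $XP=-\frac14AEP=\frac14AB$, and in particular $PXP=0$. Consequently $X-\frac14\{A,B\}=QXQ$. Equations~\eqref{eq:cs} and \eqref{eq:QEQ} give
\be
QXQ\le\frac{A}{4\sqrt\lambda}+\frac{\sqrt\lambda}4Q(2E+1)Q\le\frac{KA}{\sqrt\lambda}.
\ee
Altogether, with a fixed constant $K_1\ge1$ of the same type as $K$,
\be
\Ld[E+B]\lesssim K_1\big(A/\sqrt\lambda+\nu\Pi_r\big)-\Pi_rE .
\label{eq:d3}
\ee

\emph{Combining the estimates.} We choose $\nu=p\sqrt\lambda/(64K_1)$ and
\be
V=(1-P)+\tfrac p4\Pi_{\rm w}+2\nu(E+B),
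\ee
so that $0\le V\le K(1+\hat n)$. Equations~\eqref{eq:d1}, \eqref{eq:d2}, and \eqref{eq:d3} add up to
\be
\Ld[V]\lesssim-\tfrac p{32}A-\nu\Pi_r\big(\tfrac p8+E\big).
\ee
Thus $\Ld[V]\le-\lambda G/K_2+K_2\epsilon(1+G)$ for another such constant $K_2$. If $\epsilon\le\lambda/(2K_2^2)$, Eq.~\eqref{eq:drift} holds with $Y=\lambda G/(2K_2)$ and $y=K_2\epsilon$. A steady state then exists, and Eq.~\eqref{eq:main} follows from $1-P\le KG$. For larger $\epsilon$, Eq.~\eqref{eq:main} is trivial once $K\ge K_2^2$. This completes the proof.

\subsection{The gap}\label{sec:gap}

We now establish Eq.~\eqref{eq:gap}. If $\eta$ is the ratio of the smallest to the largest singular value of $W$, it holds with
\be
\lambda=\frac{\eta^2}{8(M+1)^2}.
\label{eq:lambda}
\ee

Consider first $W=1$, and call the corresponding operator $A_0$. For $\Phi=\sum_k\ket k\otimes\varphi_k$,
\be
\langle A_0\rangle=\sum_{k\le M}\|u_k\|^2+\sum_{k<M}\|v_k\|^2,
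\label{eq:A0}
\ee
where
\be
u_k=b\varphi_k-\sqrt k\,\varphi_{k-1},\quad
v_k=b^\dagger\varphi_k-\sqrt{k+1}\,\varphi_{k+1}.
\label{eq:uv}
\ee
The operator $A_0$ conserves $q=n-k$. We may therefore take $\varphi_k=x_k\ket{k+q}$, with $x_k=0$ for $k+q<0$.

For $k<M$ and $k+1+q\ge0$, the amplitudes of $(u_{k+1},v_k)$ follow from $(x_k,x_{k+1})$ through a matrix with singular values $|\sqrt{k+1+q}\pm\sqrt{k+1}|$. If $q\ne0$, these are at least $1/(2\sqrt{M+1})$. Every nonzero $x_k$ occurs in such a pair, so $\|\Phi\|^2\le4(M+1)\langle A_0\rangle$. If $q=0$, then $\|v_k\|=\sqrt{k+1}\,|x_{k+1}-x_k|$, and the Cauchy-Schwarz inequality gives
\be
\sum_k|x_k-x_M|^2\le\sum_k\sum_{j=k}^{M-1}\frac{\langle A_0\rangle}{j+1}=M\langle A_0\rangle .
\ee
Hence $A_0\ge1/[4(M+1)]$ on the complement of $\Psi_0$. Together with $\hat n\le2A_0+2M$, this proves Eq.~\eqref{eq:lambda} for $W=1$.

For general $W$, normalize $\|W\|=1$. Any vector $\Phi'$ of the working levels obeys $\|\Pi_<W\Phi'\|=\min_z\|W(\Phi'-z\ket M)\|\ge\eta\|\Pi_<\Phi'\|$. It follows that $W^\dagger AW\ge\eta^2A_0$. As $W$ commutes with $\hat n$, Eq.~\eqref{eq:lambda} follows.

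We also need a bound that does not deteriorate with $M$. Let $w_0,w_1,\dots$ be a fixed sequence with
\be
w_k\ne0\ \text{for all }k,\qquad
|w_{k+1}/w_k|\le\tfrac15\ \text{for }k\ge k_0\ge1 .
\label{eq:tail}
\ee
Then, for $W=\mathrm{diag}(w_0,\dots,w_M)$, Eq.~\eqref{eq:gap} holds with one $\lambda>0$ for all $M\ge k_0$.

To see this, write $\Phi=\sum_kw_k\ket k\otimes\varphi_k$. Then $\langle A\rangle$ is the sum in Eq.~\eqref{eq:A0} with weights $|w_k|^2$. It is unchanged by the shift $\varphi_k\to\varphi_k-z\ket k$. Define
\be
y_k=|w_k|\big(\sqrt{k+1}\,\|\varphi_k\|+\|b\varphi_k\|\big).
\ee
By Eq.~\eqref{eq:lambda} with cutoff $k_0$, a suitable shift ensures $\sum_{k\le k_0}y_k^2\le K_0^2\langle A\rangle$, where $K_0$ depends only on $w_0,\dots,w_{k_0}$. Equation~\eqref{eq:uv} gives
\be
\begin{split}
\sqrt{k+2}\,\|\varphi_{k+1}\|&\le\sqrt2\,\big(\|\varphi_k\|+\|b\varphi_k\|+\|v_k\|\big),\\
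\|b\varphi_{k+1}\|&\le\sqrt{k+1}\,\|\varphi_k\|+\|u_{k+1}\| .
\end{split}
\ee
Since $(1+\sqrt2)/5<1/2$, we find for $k\ge k_0$
\be
y_{k+1}\le\tfrac12y_k+|w_k|\,\|v_k\|+|w_{k+1}|\,\|u_{k+1}\| .
\ee
The triangle inequality for square-summable sequences yields $\sum_ky_k^2\le4(K_0+2)^2\langle A\rangle$. This proves the claim, because $y_k\ge|w_k|\,\|\sqrt{\hat n+1}\,\varphi_k\|$.

\subsection{Preparation without postselection}\label{sec:det}

Let the target be $\ket\psi=\sum_{n=0}^{M_0}\psi_n\ket n$, with $M_0\ge1$ and $\psi_{M_0}\ne0$. Our central result is that one measurement of the atom in the steady state prepares it with
\be
1-\F\le K_\psi/\C ,
\label{eq:det}
\ee
where $K_\psi$ depends only on the target and $\F$ is averaged over all outcomes.

Suppose first that no $\psi_n$ vanishes. We take $M=M_0$, $W=\mathrm{diag}(\psi_0,\dots,\psi_M)$, and $\beta=o=0$. The measurement basis consists of $\ket r$ and
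\be
\ket{f_l}=\frac1{\sqrt{M+1}}\sum_{k=0}^Me^{2\pi ikl/(M+1)}\ket k,\quad l=0,\dots,M.
\ee
Since $\langle f_l|\Psi\rangle\propto e^{-2\pi il\hat n/(M+1)}\ket\psi$, every outcome that occurs in $\ket\Psi$ gives the target up to a known rotation. Hence $\F\ge\langle P\rangle$, and Eq.~\eqref{eq:det} follows from Eqs.~\eqref{eq:main} and \eqref{eq:lambda}. Among the working levels, only neighbors are coupled by Raman transitions.

If some amplitudes vanish, as for a Fock state, we prepare $D(\alpha)\ket\psi$ and finish with the fixed displacement $D(-\alpha)$. Here $D(\alpha)=e^{\alpha b^\dagger-\alpha^*b}$. The displaced target is a polynomial in $b^\dagger$ acting on $\ket\alpha$, so for $\alpha\neq0$ its amplitudes are
\be
w_k=\bra kD(\alpha)\ket\psi=\frac{\alpha^k}{\sqrt{k!}}\,\wp_\alpha(k),
\label{eq:wk}
\ee
with a polynomial $\wp_\alpha$ of degree $M_0$. Thus $|w_{k+1}/w_k|=O(k^{-1/2})$. As a function of $\alpha$, each $w_k$ is a Gaussian times a nonzero polynomial in $\alpha$ and $\alpha^*$, and vanishes only on a set of measure zero. Almost every $\alpha$ therefore satisfies Eq.~\eqref{eq:tail}, and we fix one such value.

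We use $W=\mathrm{diag}(w_0,\dots,w_M)$ with $M\ge k_0$ and $\sum_{k>M}|w_k|^2\le1/\C$, for which $M=O(\log\C)$ suffices. The gap $\lambda$, the overlap $p\ge|w_0|^2$, and $\bra\Psi\hat n^3\ket\Psi$ are all controlled uniformly in $M$. The fidelity operator $\hat F$ of the measurement and correction obeys $0\le\hat F\le1$ and $\bra\Psi\hat F\ket\Psi\ge1-1/\C$. Any operator $0\le O\le1$ satisfies
\be
O\le2\bra\Psi O\ket\Psi+2(1-P).
\label{eq:split}
\ee
With $O=1-\hat F$, Eq.~\eqref{eq:main} now proves Eq.~\eqref{eq:det} for every finite superposition.

\subsection{Stabilization without measurement}\label{sec:unc}

The oscillator itself can be held close to any target $\ket\psi$ with at most $M$ phonons. Its reduced steady state $\rho_{\rm m}$ then obeys
\be
1-\bra\psi\rho_{\rm m}\ket\psi\le\mathrm{poly}(M)/\sqrt\C ,
\label{eq:unc}
\ee
with one polynomial for all targets and with $M+2$ long-lived levels.

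To obtain this, let $\ket{\bar\psi}=\sum_k\psi_k^*\ket k$ be an atomic state, and take
\be
W=U\big[\proj{\bar\psi}+\eta\,(1-\proj{\bar\psi})\big],\quad0<\eta\le1,
\label{eq:Wunc}
\ee
where the unitary $U$ ensures $W\ket M\propto\ket M$. The first term maps $\ket{\Psi_0}$ to the product $U\ket{\bar\psi}\otimes\ket\psi$. The second gives an orthogonal vector of squared norm $M\eta^2$. The mechanical infidelity in $\ket\Psi$ is therefore at most $M\eta^2$.

It remains to choose $\beta$ and $o$. Under the Husimi distribution $\|\langle\beta|\Psi\rangle\|^2/\pi$, the mean of $|\beta|^2$ is at most $M+1$. At least half of the weight thus lies in the disk $|\beta|^2\le2(M+1)$, and some point of this disk has $\|\langle\beta|\Psi\rangle\|^2\ge1/[4(M+1)]$. Some level $o$ then has $p\ge1/[4(M+1)^2]$. Since also $\bra\Psi\hat n^3\ket\Psi\le M^3$, the constant $K$ is polynomial in $M$. Equations~\eqref{eq:main}, \eqref{eq:lambda}, and \eqref{eq:split} give
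\be
1-\bra\psi\rho_{\rm m}\ket\psi\le2M\eta^2+\frac{16K(M+1)^2}{\eta^2\,\C},
\ee
and $\eta=\C^{-1/4}$ proves Eq.~\eqref{eq:unc}.

The Raman amplitudes can now be as large as $\sqrt M/\eta$. The scattering that they cause is included through Eq.~\eqref{eq:coop}, but the drives must be weak enough for the elimination in Sec.~\ref{sec:setup}.

\section{Time-dependent dynamics and feedback}\label{sec:limit}

We now show that pulses, feedback, and larger auxiliary systems cannot improve the scaling of Eq.~\eqref{eq:det}. The argument requires no adiabatic elimination.

Let the oscillator couple to any number of cavity modes, each through either $g_j(t)a_j^\dagger b+\mathrm{H.c.}$ or $g_j(t)a_j^\dagger b^\dagger+\mathrm{H.c.}$ The prescribed pulses satisfy
\be
\sum_j\frac{|g_j(t)|^2}{\kappa\gamma_{\rm m}}\le\C_{\rm tot}.
\ee
The protocols above have $\C_{\rm tot}\le2\C$. The mechanical noise and the unobserved cavity decay are as in Sec.~\ref{sec:setup}. Any operation on the cavity modes and on auxiliary systems is allowed, including measurements and feedback. At the end, the oscillator may be rotated and displaced according to the measurement record $y$. The protocol, including any precooling, lasts from $-t_0$ to $0$.

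For a pure target of finite energy, let
\be
\Delta_\psi=\min_\theta\mathrm{Var}_\psi\big(be^{-i\theta}+b^\dagger e^{i\theta}\big)>0 .
\ee
For any initial state, the fidelity averaged over all records obeys
\be
1-\F\ge\frac{\Delta_\psi^2}{2\,\C_{\rm tot}}\,[1-o(1)]
\label{eq:lower}
\ee
as $\C_{\rm tot}\to\infty$ and $\C_{\rm tot}\gamma_{\rm m}t_0\to\infty$. The second limit means that the protocol lasts many cooling times. Without a condition of this kind one could simply start in the target.

The proof uses that the controller must undo a random displacement which it can sense only through the lossy cavity. Related reasoning limits force estimation~\cite{tsang11} and the amplification of coherent states~\cite{chiribella13}.

The mechanical noise is a displacement by a complex Brownian motion with $\mathbb E|d\xi|^2=\gamma_{\rm m}dt$. Define
\be
f(t)=\frac{\sinh\mu(t+t_0)}{\sinh\mu t_0},\qquad
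\mu=\frac{\gamma_{\rm m}\C_{\rm tot}}{\Delta_\psi}.
\ee
For $\mu t_0\to\infty$, we have $\int\dot f^2dt\simeq\mu/2$ and $\int f^2dt\simeq1/(2\mu)$. Here $\simeq$ means that the ratio tends to one. We split $d\xi=z\,df+d\xi'$, with $z=\int\dot f\,d\xi/\int\dot f^2dt$. The Gaussian variable $z$ is independent of $\xi'$, and
\be
\mathbb E|z|^2=\frac{\gamma_{\rm m}}{\int\dot f^2dt}\simeq\frac{2\Delta_\psi}{\C_{\rm tot}}.
\label{eq:z}
\ee

For fixed $z$, we go to the frame displaced by $zf(t)$. The initial state is unchanged, and $z$ enters only through a classical drive of modulus $|g_jzf|$ on each cavity mode. Since the output is not observed, this drive is equivalent to a coherent field entering through the loss port, with photon flux $|g_jzf|^2/(2\kappa)$~\cite{gardiner85}. The total photon number is at most $u^2|z|^2$, where
\be
u^2=\tfrac12\gamma_{\rm m}\C_{\rm tot}\int f^2dt\simeq\Delta_\psi/4 .
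\ee

Let $\rho_z$ be the final state of oscillator and record in this frame, averaged over $\xi'$. It is the image of the coherent input under a channel that does not depend on $z$. By the monotonicity of the fidelity and Uhlmann's theorem~\cite{uhlmann76}, $\rho_z$ and $\rho_{-z}$ have purifications whose angle is at most
\be
\theta_1=\arccos e^{-2u^2|z|^2}\simeq\sqrt{\Delta_\psi}\,|z| ,
\ee
where the last form holds for $z\to0$.

The error at given $z$ is $\varepsilon_z=1-\mathrm{tr}(P_z\rho_z)$, with
\be
P_z=\sum_y\proj y\otimes D(-z)\proj{\psi_y}D(z).
\ee
Each $\ket{\psi_y}$ is a rotated and displaced copy of $\ket\psi$. The angle between the ranges of $P_z$ and $P_{-z}$ is therefore at least
\be
\theta_2=\arccos\max_\theta|\bra\psi D(2ze^{i\theta})\ket\psi|
\simeq2\sqrt{\Delta_\psi}\,|z| .
\ee
A purification of $\rho_{\pm z}$ makes the angle $\arcsin\sqrt{\varepsilon_{\pm z}}$ with the range of $P_{\pm z}$. By the triangle inequality, these two angles add up to at least $\theta_2-\theta_1$. Whenever $\theta_2\ge\theta_1$, this implies
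\be
\frac{\varepsilon_z+\varepsilon_{-z}}2\ge\sin^2\frac{\theta_2-\theta_1}2
\simeq\frac{\Delta_\psi|z|^2}4 .
\ee
The right-hand side is independent of the protocol. Averaging over $z$ with Eq.~\eqref{eq:z}, and applying Fatou's lemma in the variable $\sqrt{\C_{\rm tot}}\,z$, proves Eq.~\eqref{eq:lower}.

For the ground state, Eq.~\eqref{eq:lower} gives $1/(2\C_{\rm tot})$, which sideband cooling attains. For a Fock state $\ket n$ it gives $(2n+1)^2/(2\C_{\rm tot})$. Together, Eqs.~\eqref{eq:det} and \eqref{eq:lower} show that the optimal deterministic error is of order $1/\C$ for every finite superposition.

\section{Many-body system}\label{sec:many}

Both protocols extend to any target of $N$ oscillators,
\be
\ket\psi=\sum_{n_1,\dots,n_N=0}^{M_0}\psi_{\mathbf n}\ket{n_1,\dots,n_N}.
\label{eq:target}
\ee
In Ref.~\cite{pflanzer13}, dissipation prepares the W state after postselection, while general states of this form require a coherent pulse sequence.

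We give each oscillator its own pair of cavity modes and label the working levels by $\mathbf k\in\{0,\dots,M\}^N$. Equation~\eqref{eq:design} is used for each oscillator $i$, with $\ket{\Psi_0}=\sum_{\mathbf k}\ket{\mathbf k,\mathbf k}$, a common $W$, and a common reset level. The blue mode of oscillator $i$ is blocked by $r$ and by the subspace $W\,\mathrm{span}\{\ket{\mathbf k}:k_i=M\}$, whose complement in the working space replaces the range of $\Pi_<$. For nondiagonal $W$, the optical transitions thus start from superpositions of levels. The noise bound in Eq.~\eqref{eq:coop} is summed over the oscillators.

The proof of Eq.~\eqref{eq:main} is unchanged when $A$, $E$, and $\hat n$ are read as sums over $i$, with $K$ now also depending on $N$. For $W=1$, the terms $A_i$ act on different tensor factors, so their sum still has a gap of at least $1/[4(M+1)]$. With $\hat n\le2A_0+2NM$, Eq.~\eqref{eq:lambda} holds with an extra factor $1/N$. The choice in Eq.~\eqref{eq:Wunc}, with $U=1$ and $M=M_0$, therefore stabilizes any state~\eqref{eq:target} with an error $O(\C^{-1/2})$ and no measurement.

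To reach $O(1/\C)$, fix $\alpha>0$ such that no $\bra kD(\alpha)\ket n$ with $n\le M_0$ vanishes. Take $\beta_i=0$, $o=\mathbf 0$, and a diagonal $W$ with
\be
w_{\mathbf k}^2=\sum_{\mathbf n}|\psi_{\mathbf n}|^2\prod_i|\bra{k_i}D(\alpha)\ket{n_i}|^2 .
\label{eq:mix}
\ee
The mechanical state in $\ket\Psi$ is then the one obtained from $\ket\psi$ by rotating each oscillator at random, displacing it by $\alpha$, rotating it at random again, and truncating at $M$. Finitely many equally spaced angles suffice. Every pure-state decomposition of a density matrix can be realized by a generalized measurement on its purifying system~\cite{hughston93}. A measurement of the atom in $\ket\Psi$ thus yields the target up to known local rotations and displacements. For $M=O(\log\C)$, the truncation error is at most $1/\C$.

It remains to show that $\lambda$ is uniform in $M$. Each term of Eq.~\eqref{eq:mix} is a product of weights obeying Eq.~\eqref{eq:tail}. For such a product, the $A_i$ act on different factors and have uniform gaps. Moreover $\hat n_i\le2A_i+2\|S_i\|^2$ on the working levels, and $\|S_i\|$ is uniformly bounded by Eq.~\eqref{eq:wk}. Hence Eq.~\eqref{eq:gap} holds uniformly for each product.

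Write $\Phi=\sum_{\mathbf k}w_{\mathbf k}\ket{\mathbf k}\otimes\varphi_{\mathbf k}$, so that subtracting a multiple of $\Psi$ is the shift $\varphi_{\mathbf k}\to\varphi_{\mathbf k}-z\ket{\mathbf k}$. The optimal $z$ may be replaced by $z_0=\langle\mathbf 0|\varphi_{\mathbf 0}\rangle$ at the cost of a constant factor, because $w_{\mathbf 0}|z-z_0|$ is at most the norm of the shifted vector. With this common choice, both sides of Eq.~\eqref{eq:gap} are linear in the $w_{\mathbf k}^2$. The inequality therefore passes to the mixture~\eqref{eq:mix}. Equations~\eqref{eq:main} and \eqref{eq:split} now give an error $O(1/\C)$ without postselection for every state~\eqref{eq:target}.

\section{Conclusion and Outlook}\label{sec:conc}

An atom that blocks the blue-sideband mode removes the leak that limits dissipative preparation with linear jump operators. With one added transition, the qubit protocol of Ref.~\cite{pflanzer13} becomes deterministic and has an error of at most $8/\C$. With more levels, constant drives and one measurement prepare any finite superposition with the optimal scaling $1/\C$. The same construction holds the oscillator in the target, with no measurement, at an error $O(\C^{-1/2})$.

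Several questions remain. The multilevel protocols assume individually adjustable transitions, and their constants are not optimized, so they establish scaling laws rather than useful fidelities at $\C=100$. In the protocol of Sec.~\ref{sec:det}, targets with vanishing amplitudes use $O(\log\C)$ levels, and for general many-body targets the number of levels grows exponentially with $N$. Finally, Eq.~\eqref{eq:lower} leaves open whether stabilization without measurement can do better than $\C^{-1/2}$.

\end{document}
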